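\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Conj}{\mathrm{Conj}}

\begin{document}

\title[McKay correspondence via Morse theory]{The McKay correspondence for isolated singularities via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalised McKay correspondence for a quasi-projective crepant resolution $Y$ of an isolated singularity $\C^n/G$, using finite-dimensional Morse theory. The fixed points of the circle action on $Y$ and the conjugacy classes of $G$ each define a step function on the real line. The two functions have the same jumps, and translation by one multiplies both by the same non-trivial factor, so they are equal. This recovers the theorem of McLean and Ritter without Floer theory or motivic integration, over any field of characteristic not dividing $|G|$. In the Appendices we show that $H^*(Y,\Z)$ is torsion-free, which removes the condition on the characteristic, and we deduce the ranks of positive symplectic cohomology.
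\end{abstract}
\maketitle

\section{Introduction}

\subsection{The generalised McKay correspondence}
For a finite subgroup $G\subset SL(2,\C)$, McKay \cite{McKay} matched the non-trivial irreducible representations of $G$ with the vertices of a Dynkin diagram. These vertices also label the exceptional curves in the minimal resolution of $\C^2/G$. So the total Betti number of that resolution is the size of the set $\Conj(G)$ of conjugacy classes.

Now let $G\subset SL(n,\C)$ be finite, with $n\geq 2$. After conjugating, $G\subset SU(n)$. A resolution
$$\pi:Y\to \C^n/G$$
is a proper birational morphism from a smooth variety which is an isomorphism over the smooth locus. It is {\bf crepant} if $\Omega=dz_1\wedge\cdots\wedge dz_n$ extends to a nowhere zero holomorphic form on $Y$. For a matrix $U$ of finite order with eigenvalues $e^{2\pi i\theta_j(U)}$, where $0\leq\theta_j(U)<1$, the {\bf age} is
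$$\age(U)=\theta_1(U)+\cdots+\theta_n(U).$$
This is an integer on $G$. Write $\Conj_k(G)$ for the set of classes of age $k$.\footnote{In \cite{MR} the age of $g$ is read from the eigenvalues of $g^{-1}$. Inversion permutes the conjugacy classes, so $|\Conj_k(G)|$ is the same in both conventions.}

The generalised McKay correspondence (see Reid \cite{Reid}) says that the rational cohomology of a crepant resolution lies in even degrees, with $b_{2k}(Y)=|\Conj_k(G)|$. Ito--Reid \cite{IR} treated $n=3$, and Batyrev--Dais \cite{BD} treated abelian $G$. The general case is due to Batyrev \cite{Batyrev} and Denef--Loeser \cite{DL}, by non-Archimedean and motivic integration. Later extensions to stacks \cite{LP,Yasuda,SU} also rest on motivic integration.

\subsection{Isolated singularities}
We assume throughout that the singularity is isolated, that is, $G$ acts freely on $\C^n\setminus 0$. In this case McLean--Ritter \cite{MR} found a Floer-theoretic proof, which also allows coefficient fields of characteristic greater than $|G|$. We will prove their result under a weaker condition on the field.

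\begin{theorem}[Generalised McKay correspondence]\label{main}
Let $Y$ be a quasi-projective crepant resolution of an isolated singularity $\C^n/G$, where $G\subset SL(n,\C)$ is finite. Let $K$ be a field whose characteristic is zero or does not divide $|G|$. Then
$$H^{\mathrm{odd}}(Y,K)=0\qquad\text{and}\qquad \dim_K H^{2k}(Y,K)=|\Conj_k(G)|.$$
\end{theorem}

The whole proof is in Section \ref{proofs}. Its topological inputs are the Morse--Bott inequalities, the Smith inequality and Poincar\'e duality. Appendix A adds a short argument for the primes dividing $|G|$.

\begin{theorem}\label{integral}
$H^*(Y,\Z)$ is torsion-free. So the conclusion of Theorem \ref{main} holds over every field.
\end{theorem}

In \cite{MR} the correspondence is derived from a computation of positive symplectic cohomology. In Appendix B we go the other way, and obtain that computation from the Betti numbers.

\begin{corollary}\label{floer}
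Over the Novikov field of any field, $SH^*(Y)=0$ and $SH^{*-1}_+(Y)\cong H^*(Y)$. Hence $SH^*_+(Y)$ vanishes in even degrees and has rank $|\Conj_k(G)|$ in degree $2k-1$.
\end{corollary}

\subsection{An outline of the proof using Morse theory}
Write
$$P(M)=\sum_k \dim_K H^k(M,K)\,t^k,\qquad P_c(M)=\sum_k \dim_K H^k_c(M,K)\,t^k,\qquad q=t^2.$$
The scalar action of $\C^*$ on $\C^n/G$ lifts to $Y$. Each component $F$ of its fixed locus is a compact complex manifold. The action on $TY|_F$ has {\bf weights} $w_1(F),\ldots,w_n(F)\in\Z$, and these add up to $n$ because $Y$ is crepant. For irrational $s$, define
\begin{equation}\label{AB}
A(s)=\sum_F q^{-\sum_j\lfloor s\,w_j(F)\rfloor}\,P(F),
\qquad
B(s)=\sum_{[g]\in\Conj(G)} q^{\age(g)-\sum_j\lfloor s+\theta_j(g)\rfloor}.
\end{equation}
These are step functions with values in $\Z[t,t^{-1}]$. Both jump only at a discrete set of rational numbers, which we call {\bf walls}.

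\begin{theorem}\label{identity}
Under the assumptions of Theorem \ref{main}, $A(s)=B(s)$ for all irrational $s$.
\end{theorem}

For small $s>0$, Morse theory gives $A(s)=P(Y)$, whilst $B(s)=\sum_{[g]} q^{\age(g)}$. So Theorem \ref{identity} contains Theorem \ref{main}.

To prove it we compare the jumps at a wall $s$. Let $\lambda=e^{2\pi i s}$, and group the terms of $A$ according to the component $Z$ of the fixed locus $Y^\lambda$ which contains $F$. Up to a common shift, the terms in one group add up to $P_c(Z)$ just before the wall and to $P(Z)$ just after it. Thus compact components, about which we know nothing, cause no jump. The non-compact components can be read off from $(\C^n\setminus 0)/G$, and they cause exactly the jump of $B$. So $A-B$ is constant. It is also multiplied by $q^{-n}$ under $s\mapsto s+1$, so it is zero.

\begin{example}
Let $G\subset SL(2,\C)$ be generated by $g=\mathrm{diag}(\zeta,\zeta^{-1})$, where $\zeta=e^{2\pi i/5}$. The minimal resolution has five fixed points. Their exponents in $A(s)$ begin as follows.
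$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 \text{weights} & (0,\frac15) & (\frac15,\frac13) & (\frac13,\frac25) & (\frac25,\frac35)\\ \hline
(1,1),\ \text{one point} & 0&0&0&0\\
(3,-1),\ \text{two points} & 1&1&0&0\\
(5,-3),\ \text{two points} & 1&0&1&0\\ \hline
A(s)=B(s) & 1+4q & 3+2q & 3+2q & 5
\end{array}
$$
At $s=\frac13$ the rotation $\lambda$ fixes two exceptional spheres. The two poles of each sphere exchange exponents, and $A$ does not change. At $s=\frac15$ it fixes the proper transforms of the two coordinate axes. These are non-compact, and they account for the jump in the terms of $B$ labelled by $g^{\pm1}$.
\end{example}

\subsection{Relation to earlier work}
The idea of detecting conjugacy classes through the orbits of the lifted circle action is due to McLean--Ritter \cite{MR}. Their proof needs a filtration on non-exact Floer complexes, Morse--Bott spectral sequences, $S^1$-equivariant symplectic cohomology and a Gysin sequence. None of these is used here, and we do not rely on any result of that paper.

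The closest later work is by Ritter--\v{Z}ivanovi\'c \cite{RZ1,RZ2,RZ3}. Twice the exponents in $A(s)$ are their Floer indices of the fixed components, and when $H^{\mathrm{odd}}(Y)=0$ they show that $A(s)$ is the Poincar\'e polynomial of Floer cohomology at slope $s$. Our $Z$ are their torsion submanifolds, and in their spectral sequences only the non-compact ones contribute. The point of the present paper is that the jumps of $A$ can be computed with no Floer theory, and that they determine $A$.

The Morse theory in Lemma \ref{frankel} is Frankel's \cite{Frankel}. Regrouping fixed-point contributions along the fixed loci of roots of unity is familiar from the rigidity of elliptic genera on closed manifolds \cite{BT,Krichever}. Theorem \ref{integral} is standard for surfaces and for toric resolutions, but we do not know a reference for it in general. For a motivic approach to the integral cohomology of crepant resolutions, see Satriano--Sundbo \cite{SS}.

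\section{Proofs}\label{proofs}

Let $E=\pi^{-1}(0)$, so that $Y\setminus E=(\C^n\setminus 0)/G$. The function $R=|z|^2\circ\pi$ on $Y$ is continuous and proper, and it is smooth away from $E$.

\subsection{The $\C^*$-action on the resolution}
The following is known \cite[Prop.\,8.2]{Batyrev}. We include a direct proof, based on Freitag's extension argument for invariant forms \cite{Freitag}.

\begin{lemma}\label{lift}
The scalar action on $Y\setminus E$ extends to a holomorphic $\C^*$-action on $Y$, and $\lambda^*\Omega=\lambda^n\Omega$ for $\lambda\in\C^*$.
\end{lemma}
\begin{proof}
Let $\xi=\sum z_j\partial_{z_j}$. We first show that the rational form $\beta=\iota_\xi\Omega$ on $Y$ has no poles. Let $r:W\to Y$ be the normalisation of $Y$ in the field $\C(z_1,\ldots,z_n)$. The $z_j$ are integral over $\C[z]^G\subset\mathcal{O}(Y)$, so they are regular on $W$. Hence $r^*\beta$ is regular on the smooth locus of $W$. Over a general point of a prime divisor $D\subset Y$, there are analytic coordinates in which $D=\{y_1=0\}$ and $r(x)=(x_1^e,x_2,\ldots,x_n)$. A pole along $D$ of a coefficient of $\beta$ would pull back to a pole of order at least $e$, whereas $r^*dy_1$ vanishes only to order $e-1$. So there is no such pole.

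As $\Omega$ is nowhere zero, it follows that $\xi$ extends to a holomorphic vector field on $Y$. Its local flow covers the flow $z\mapsto e^\tau z$ on $\C^n/G$, so it exists for all $\tau\in\C$ because $\pi$ is proper. The time $2\pi i$ map is the identity, and $\lambda^*\Omega=\lambda^n\Omega$, since both hold on the dense set $Y\setminus E$.
\end{proof}

The $S^1$-fixed locus equals the $\C^*$-fixed locus and lies in $E$. Near any of its points, the $S^1$-action is linear in suitable holomorphic coordinates. So it has finitely many components $F$, each a compact complex manifold with well-defined weights. Evaluating $\lambda^*\Omega=\lambda^n\Omega$ at a point of $F$ gives
\begin{equation}\label{sum}
w_1(F)+\cdots+w_n(F)=n.
\end{equation}

For a root of unity $\lambda$, let $Z$ be a connected component of $Y^\lambda=\{y:\lambda y=y\}$. It is a $\C^*$-invariant complex submanifold, closed in $Y$. The action of $\R_{>0}$ shows that $Z$ is obtained from the compact manifold $Z\cap\{R\leq1\}$ by attaching an infinite collar to its (possibly empty) boundary. In particular, $Y^\lambda$ has finitely many components.

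The eigenvalues of $\lambda$ on $T_yY$ are roots of unity of bounded order, so they do not depend on $y\in Z$. Let $\age(Z)$ be the age of this linear map. If $F\subset Z$, the weights of $TZ|_F$ are those $w_j(F)$ with $\lambda^{w_j(F)}=1$. Let $\nu_+(F,Z)$ and $\nu_-(F,Z)$ be the numbers of these which are positive and negative.

\subsection{Frankel's formula}

\begin{lemma}\label{frankel}
Over any field $K$,
$$P(Z)=\sum_{F\subset Z}q^{\nu_-(F,Z)}P(F),\qquad P_c(Z)=\sum_{F\subset Z}q^{\nu_+(F,Z)}P(F).$$
\end{lemma}
\begin{proof}
Since $Y$ is quasi-projective it has a K\"ahler form, which we average over $S^1$. The group $\pi_1(Y)$ is a quotient of $\pi_1(Y\setminus E)=G$, so $H^1(Y,\R)=0$ and the circle action is Hamiltonian. So there is a function $H:Y\to\R$ whose gradient flow is $y\mapsto e^\tau y$. Its restriction to $Z$ is Morse--Bott, with critical manifolds $F\subset Z$. The negative normal bundle of $F$ is the sum of the negative weight spaces in $TZ|_F$, so it is oriented and has real rank $2\nu_-(F,Z)$.

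Every downward flowline enters the compact set $\{R\leq1\}$, so $H$ is bounded below. Pick a smooth non-decreasing function $\psi$ which is zero on $[0,1]$ and tends to infinity. Then $H+\psi(R)$ is proper, bounded below and equal to $H$ near $E$. It has no new critical points on $Z$, as it has positive derivative along non-constant flowlines. The Morse--Bott inequalities \cite{Bott} therefore give, coefficient by coefficient,
\begin{equation}\label{MB}
P(Z)\leq\sum_{F\subset Z}q^{\nu_-(F,Z)}P(F).
\end{equation}

Recall the Smith inequality \cite[Ch.\,III]{Bredon}: if a finite $p$-group acts smoothly on a compact manifold, possibly with boundary, then the total $\F_p$-Betti number of the fixed set is at most that of the manifold. Apply it to $\Z/p^m\subset S^1$ acting on $Z\cap\{R\leq1\}$. Only finitely many stabilisers occur, so for large $m$ the fixed set is the union of the $F\subset Z$. This is the reverse of \eqref{MB} at $t=1$. Hence \eqref{MB} is an equality in characteristic $p$. The case of characteristic zero follows by taking $p$ large.

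For the second formula use Poincar\'e duality on $Z$ and on each $F$, together with $\dim_\C Z=\dim_\C F+\nu_+(F,Z)+\nu_-(F,Z)$.
\end{proof}

\subsection{The non-compact fixed components}
Fix a root of unity $\lambda$. For $g\in G$, let $C(g)$ be its centraliser and put
$$V_g=\ker(\lambda g-1)\subset\C^n,\qquad d_g=\dim_\C V_g.$$

\begin{lemma}\label{ends}
The non-compact components of $Y^\lambda$ are labelled bijectively by the classes $[g]$ with $d_g>0$. The component $Z_g$ satisfies $Z_g\setminus E=(V_g\setminus0)/C(g)$ and $\age(Z_g)=\age(\lambda g)$. If the characteristic of $K$ is zero or does not divide $|G|$, then
\begin{equation}\label{defect}
P_c(Z_g)-P(Z_g)=q^{d_g}-1.
\end{equation}
\end{lemma}
\begin{proof}
A point $[v]\in Y\setminus E$ is fixed by $\lambda$ exactly when $v\in V_g$ for some $g$. This $g$ is unique because $G$ acts freely, and $hV_g=V_{hgh^{-1}}$. So the components of $Y^\lambda\setminus E$ are the $(V_g\setminus0)/C(g)$, one for each class with $d_g>0$. A component $Z$ of $Y^\lambda$ either lies in $E$, and is compact, or meets $E$ in a proper analytic subset, whose removal leaves it connected. This gives the labelling. In the chart provided by a neighbourhood of $v\in V_g\setminus0$, the rotation $\lambda$ acts by the matrix $\lambda g$. This gives the age.

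Write $Z=Z_g$ and $d=d_g$. Then $Z$ is the interior of a compact connected oriented $2d$-manifold whose boundary $L=S^{2d-1}/C(g)$ is connected. In the long exact sequence of this pair, the maps $H^0(Z)\to H^0(L)$ and $H^{2d-1}(L)\to H^{2d}_c(Z)$ are isomorphisms. So for $0<k<2d$, and with any coefficients, we have an exact sequence
\begin{equation}\label{les}
N^{k-1}\to H^k_c(Z)\to H^k(Z)\to N^k,
\end{equation}
where $N^k=H^k(L)$ for $0<k<2d-1$ and $N^k=0$ otherwise. When $|G|$ is invertible in $K$, the transfer embeds $H^*(L,K)$ in $H^*(S^{2d-1},K)$, so all $N^k$ vanish. Thus $H^*_c(Z)$ and $H^*(Z)$ differ only in that $H^{2d}_c(Z)=K=H^0(Z)$ whilst $H^0_c(Z)=0=H^{2d}(Z)$.
\end{proof}

\subsection{Crossing the walls}

\begin{proof}[Proof of Theorems \ref{identity} and \ref{main}]
Fix $s\in\Q$ and let $\lambda=e^{2\pi is}$. We write $A(s^\pm)$ and $B(s^\pm)$ for the one-sided limits at $s$. The age of a matrix with eigenvalues $e^{2\pi ix_j}$ is $\sum(x_j-\lfloor x_j\rfloor)$. Using \eqref{sum}, for $F\subset Z\subset Y^\lambda$ and $g\in G$ we obtain
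$$
-\sum_j\lfloor s\,w_j(F)\rfloor=\age(Z)-ns,
\qquad
\age(g)-\sum_j\lfloor s+\theta_j(g)\rfloor=\age(\lambda g)-ns.
$$

Let $\epsilon>0$ be small. Replacing $s$ by $s+\epsilon$ raises $-\lfloor sw\rfloor$ by one if $sw\in\Z$ and $w<0$, and otherwise leaves it unchanged. The same holds for $s-\epsilon$ with $w>0$. So the exponent of $F$ in $A(s^\pm)$ is $\age(Z)-ns+\nu_\mp(F,Z)$. Summing first over $F\subset Z$, Lemma \ref{frankel} gives
\begin{equation}\label{Ajump}
A(s^+)=\sum_{Z\subset Y^\lambda}q^{\age(Z)-ns}P(Z),
\qquad
A(s^-)=\sum_{Z\subset Y^\lambda}q^{\age(Z)-ns}P_c(Z).
\end{equation}
Similarly, $s+\theta_j(g)$ is an integer for exactly $d_g$ values of $j$, so
\begin{equation}\label{Bjump}
B(s^+)=\sum_{[g]}q^{\age(\lambda g)-ns},
\qquad
B(s^-)=\sum_{[g]}q^{\age(\lambda g)-ns}\,q^{d_g}.
\end{equation}
A compact $Z$ has $P_c(Z)=P(Z)$, and the other $Z$ are described by Lemma \ref{ends}. Therefore
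$$
A(s^-)-A(s^+)=\sum_{[g]}q^{\age(\lambda g)-ns}\,(q^{d_g}-1)=B(s^-)-B(s^+).
$$

So the step function $A-B$ has no jumps, and equals a constant $c\in\Z[t,t^{-1}]$. By \eqref{AB} and \eqref{sum},
$$A(s+1)=q^{-n}A(s),\qquad B(s+1)=q^{-n}B(s).$$
Hence $c=q^{-n}c$, so $c=0$. Finally take $s=0$ in \eqref{Ajump} and \eqref{Bjump}, where the only component is $Z=Y$:
\[
P(Y)=A(0^+)=B(0^+)=\sum_{[g]\in\Conj(G)}q^{\age(g)}.\qedhere
\]
\end{proof}

\begin{remark}
As in \cite{MR}, we do not treat non-isolated singularities. There the non-compact components of $Y^\lambda$ can lie over the singular locus, and Lemma \ref{ends} does not apply.
\end{remark}

\section{Appendix A: Integer coefficients}

\begin{proof}[Proof of Theorem \ref{integral}]
The condition on $K$ was used only for \eqref{defect}. We show that \eqref{defect} holds over $\F_p$ for every prime $p$. Then $Y$ has the same Betti numbers over all fields, so the finitely generated group $H^*(Y,\Z)$ has no torsion.

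Consider \eqref{les} over $\Z$, for $Z=Z_g$, and let $\Gamma=C(g)$. For $0<k<2d-1$ we have $N^k=H^k(\Gamma,\Z)$, which is finite. We claim that it vanishes for odd $k$. An abelian subgroup of $\Gamma$ acts faithfully on a common eigenline, so it is cyclic. It follows that each Sylow subgroup of $\Gamma$ is cyclic or generalised quaternion. Such groups have no odd integral cohomology, and each primary part of $H^k(\Gamma,\Z)$ injects into the cohomology of a Sylow subgroup (for these three facts see \cite[Ch.\,XII, \S\S7, 10, 11]{CE}). This proves the claim.

Let $\tau^k$ and $\tau^k_c$ be the numbers of cyclic summands of $p$-power order in $H^k(Z,\Z)$ and $H^k_c(Z,\Z)$. Both are zero unless $0<k<2d$. In that range, by \eqref{les}, the map $H^k_c(Z,\Z)\to H^k(Z,\Z)$ is injective for even $k$. For odd $k$ it is surjective with finite kernel, so it is surjective on torsion subgroups. Thus
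\begin{equation}\label{signs}
(-1)^k(\tau^k-\tau^k_c)\geq0\qquad\text{for all }k.
\end{equation}

Put $T(Z)=\sum\tau^kt^k$, and define $T_c(Z)$ and $T(F)$ likewise. By the universal coefficient theorem,
$$P(Z;\F_p)=P(Z;\Q)+(1+t^{-1})\,T(Z),$$
and similarly for $P_c(Z)$ and $P(F)$. Subtracting Lemma \ref{frankel} over $\Q$ from Lemma \ref{frankel} over $\F_p$, and dividing by $1+t^{-1}$, gives
$$T(Z)=\sum_{F\subset Z}q^{\nu_-(F,Z)}T(F),\qquad T_c(Z)=\sum_{F\subset Z}q^{\nu_+(F,Z)}T(F).$$
These agree at $t=-1$, where $q=1$. So the non-negative numbers \eqref{signs} add up to zero, and $T(Z)=T_c(Z)$. Hence $P_c(Z)-P(Z)$ is the same over $\F_p$ as over $\Q$.
\end{proof}

\section{Appendix B: Positive symplectic cohomology}

Floer theory enters only in this Appendix, where it is needed to state Corollary \ref{floer}. As in \cite{MR}, give $Y$ an $S^1$-invariant K\"ahler form which is Euclidean outside a compact set.\footnote{To build one, let $\omega_0$ be the positive curvature form of an ample line bundle. The pull-back of the bundle to $\C^n\setminus0$ is algebraically trivial, so $\omega_0=i\partial\bar\partial u$ there, and averaging makes $u$ invariant under $G$. Let $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Let $\rho$ be convex, with $\rho=0$ on $[0,1]$ and $\rho'=1$ on $[2,\infty)$. For small $\epsilon>0$, the form $\epsilon\big(\omega_0-i\partial\bar\partial(\chi(R)u)\big)+\frac i2\partial\bar\partial\rho(R)$ is K\"ahler, and Euclidean for $R\geq3$. Now average over $S^1$.} Let $H$ be the Hamiltonian of the rotation $y\mapsto e^{i\tau}y$, so that $H-R/2$ is constant at infinity. Let $\K$ be the Novikov field over $K$.

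For irrational $s>0$, the Floer cohomology $HF^*(s)$ over $\K$ is defined using any non-degenerate compactly supported perturbation of $2\pi sH$. It is graded by $n-\mathrm{CZ}$, where the Conley--Zehnder index is computed using $\Omega$. For small $s$ it is $H^*(Y,\K)$, and $SH^*(Y)$ is the direct limit of $HF^*(s)$ as $s\to\infty$ under degree-preserving maps. Positive symplectic cohomology is the cohomology of the cone of the resulting map from small slope to the limit. (In \cite{MR} this cone is realised as the quotient by the constant orbits.) So by definition there is an exact sequence
\begin{equation}\label{cone}
\cdots\to SH^{*-1}(Y)\to SH^{*-1}_+(Y)\to H^*(Y,\K)\to SH^*(Y)\to\cdots
\end{equation}

\begin{proof}[Proof of Corollary \ref{floer}]
The vanishing follows by the index argument of \cite{Ritter,MR}, which we recall. For irrational $s$, the time one map $e^{2\pi is}$ generates a dense subgroup of $S^1$. So the $1$-periodic orbits of $2\pi sH$ are the constant orbits at points of the $F$. The linearised flow at such a point is $\mathrm{diag}(e^{2\pi is w_j\tau})$ for $0\leq\tau\leq1$, which has mean index $2ns$ by \eqref{sum}.

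The mean index of a path in $Sp(2n,\R)$ depends continuously on the path, and for a non-degenerate path it is within $n$ of the Conley--Zehnder index \cite[\S3]{SZ}. After a small enough perturbation, every $1$-periodic orbit is close to one of the constant orbits above, so it has $|\mathrm{CZ}-2ns|<n+1$. Thus in any fixed degree $HF^*(s)$ vanishes for large $s$, and $SH^*(Y)=0$.

By \eqref{cone}, $SH^{*-1}_+(Y)\cong H^*(Y,K)\otimes_K\K$. The ranks are now given by Theorems \ref{main} and \ref{integral}.
\end{proof}

\end{document}
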